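\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb}
\usepackage{amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{Curvature-dimension inequalities for quantum Markov semigroups with detailed balance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\textbf{Abstract}
\end{center}
Wirth and Zhang introduced the curvature-dimension conditions $BE(K,N)$ and $GE(K,N)$ for quantum Markov semigroups, and left open the problem of proving them without tracial symmetry. We solve this problem for semigroups with detailed balance on matrix algebras. We determine exactly which of them satisfy, for some finite $K$ and $N$, the complete form of $BE(K,N)$, and which satisfy the complete form of $GE(K,N)$ for all operator means. Both criteria are algebraic conditions on the jump operators. As an application we obtain a Li-Yau type bound on the entropy production at finite temperature. We also show that a generic tracially symmetric semigroup with few jump operators has no lower bound on its entropic Ricci curvature, unlike a finite reversible Markov chain.

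\section{Introduction}
Many estimates for the heat equation need an upper bound on the dimension as well as a lower bound on the curvature. On a compact $N$-dimensional manifold with non-negative Ricci curvature, the inequality of Li and Yau \cite{LY86} gives, after integration,
\begin{equation}\label{eq:classical}
\int\frac{|\nabla u|^2}{u}\leq\frac{N}{2t},\qquad t>0,
\end{equation}
for every positive solution $u$ of mass one. Bakry and Ledoux \cite{BL06} derived such estimates from the curvature-dimension condition of Bakry and \'Emery \cite{BE85} by interpolation along the semigroup.

For reversible Markov chains, Erbar and Maas \cite{EM12} and Mielke \cite{M13} defined Ricci curvature through convexity of the entropy, and Mielke proved that it is bounded below for every finite chain. Carlen and Maas \cite{CM17,CM20} extended the definition to quantum Markov semigroups with detailed balance, and obtained lower bounds by intertwining the semigroup with its gradient. This method was developed further in \cite{WZ21,MWZ24}. These bounds have no dimension parameter.

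Wirth and Zhang \cite{WZ23} introduced two conditions with such a parameter, $BE(K,N)$ and $GE(K,N)$. They deduced dimensional functional inequalities, a Bonnet-Myers theorem and concavity of the entropy power. They verified the conditions for several semigroups which are symmetric with respect to the trace, which corresponds to infinite temperature. In \cite[Section 7]{WZ23} they formulate both conditions under detailed balance with respect to an arbitrary state, and leave open the question of proving them there.

In this paper we answer this question. We show that a finite dimension is never the obstruction to the complete Bakry-\'Emery estimate, or to the complete gradient estimate for all means. The curvature, on the other hand, can be $-\infty$, and for these two estimates we determine when this happens.

We first fix the notation.

\subsection{Setting}
Let $M=M_n(\mathbb C)$. We write $|x|^2=x^*x$ and $\re x=(x+x^*)/2$, and inner products are linear in the second variable. Let $\sigma$ be a positive definite density matrix. Let $P_t=e^{tL}$ be a semigroup of unital completely positive maps on $M$ with \emph{detailed balance}, that is, self-adjoint for the inner product $\tr(\sigma a^*b)$. We assume $L\neq0$. By Alicki's theorem, see \cite[Theorem 3.1]{CM17}, these generators are exactly the maps
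\begin{equation}\label{eq:L}
La=2\sum_{j=1}^dw_jV_j^*aV_j-Ga-aG,\qquad G=\sum_{j=1}^dw_jV_j^*V_j,\qquad w_j=e^{-\omega_j/2}.
\end{equation}
Here $1,V_1,\dots,V_d$ are linearly independent, $\sigma V_j\sigma^{-1}=e^{-\omega_j}V_j$, and there is an involution $j\mapsto j^*$ with $V_{j^*}=V_j^*$ and $\omega_{j^*}=-\omega_j$. We fix such \emph{jump operators} $V_j$. Put
\[\partial_ja=[V_j,a],\qquad \partial a=(\partial_ja)_j\in M^d,\qquad(\xi|\zeta)=\sum_jw_j\xi_j^*\zeta_j\in M.\]

\begin{definition}
Let $\Gamma(a)=(\partial a|\partial a)$ and $\Gamma_2(a)=\frac12L\Gamma(a)-\re(\partial a|\partial La)$. The semigroup satisfies $BE(K,N)$ if
\[\Gamma_2(a)\geq K\Gamma(a)+\frac1N|La|^2\qquad\text{for all }a\in M.\]
\end{definition}

Let $\Lambda$ be an operator mean in the sense of Kubo and Ando \cite{KA80}. It is monotone, positively homogeneous and superadditive on pairs of positive operators, and
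\[\Lambda(A,A)=A,\qquad S^*\Lambda(A,B)S\leq\Lambda(S^*AS,S^*BS).\]
On commuting pairs it is given by a smooth concave function on $(0,\infty)^2$. Examples are the logarithmic mean $(s-t)/(\log s-\log t)$ and the harmonic mean $2st/(s+t)$.

Give $M^d$ the inner product $\la\xi,\zeta\ra=\sum_j\tr\xi_j^*\zeta_j$. For a positive definite matrix $\rho$, set
\[(\mathbf L_\rho\xi)_j=w_j^{-1}\rho\xi_j,\quad(\mathbf R_\rho\xi)_j=w_j\xi_j\rho,\quad\Lambda_\rho=\Lambda(\mathbf L_\rho,\mathbf R_\rho),\quad\|\xi\|_\rho^2=\la\xi,\Lambda_\rho\xi\ra.\]
We write $\rho_t=P_t^\dagger\rho$, where $\dagger$ is the adjoint with respect to the trace.

\begin{definition}
The semigroup satisfies $GE(K,N)$ for the mean $\Lambda$ if
\[\|\partial P_ta\|_\rho^2\leq e^{-2Kt}\|\partial a\|_{\rho_t}^2-c_t|\tr(\rho LP_ta)|^2,\qquad c_t=\frac2N\int_0^te^{-2Ks}ds,\]
for all $a\in M$, all $t\geq0$ and all positive definite density matrices $\rho$.
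\end{definition}

Either condition is called \emph{complete} if it holds for $P_t\otimes\mathrm{id}_{M_m}$, with jump operators $V_j\otimes1$, for every $m$. For the logarithmic mean and an ergodic semigroup, $GE(K,\infty)$ says that the entropic Ricci curvature is at least $K$, see \cite{CM20}.

Our criteria involve the spaces
\[W=\spn\{1,V_1,\dots,V_d\},\qquad W_2=\spn\{xy:x,y\in W\}.\]
Let $F_m$ be the space of polynomials of degree at most $m$ in non-commuting variables $X_1,\dots,X_d$. Define
\[R=\{p\in F_2:p(V)=0\},\qquad \mathcal I=R+\sum_k(X_kR+RX_k),\qquad g=\sum_kw_kX_{k^*}X_k.\]
Thus $R$ is the space of quadratic relations, and $g(V)=G$. We consider two conditions:
\begin{itemize}
\item[$(B)$] $[V_j,G]\in W_2$ for every $j$.
\item[$(Q)$] $[X_j,g]\in F_2+\mathcal I$ for every $j$.
\end{itemize}
Condition $(B)$ says that the cubic expression $[V_j,G]$ equals a quadratic one. Condition $(Q)$ says that such an identity follows, in degree three, from the quadratic relations. Both can be decided by linear algebra. Finally, we put
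\[N_0=\sum_jw_j^{-2}=\sum_j\cosh\omega_j,\]
which equals $d$ in the tracial case.

\subsection{Main results}
We begin with the Bakry-\'Emery condition.

\begin{theorem}\label{th:BE}
The following are equivalent.
\begin{enumerate}
\item[(i)] Condition $(B)$ holds.
\item[(ii)] Complete $BE(K,\infty)$ holds for some $K\in\mathbb R$.
\item[(iii)] For every $N>N_0$ there is $K\in\mathbb R$ such that complete $BE(K,N)$ holds.
\end{enumerate}
\end{theorem}

For the gradient estimate, $(Q)$ takes the place of $(B)$.

\begin{theorem}\label{th:GE}
The following are equivalent.
\begin{enumerate}
\item[(i)] Condition $(Q)$ holds.
\item[(ii)] Complete $GE(K,\infty)$ holds for the harmonic mean and some $K\in\mathbb R$.
\item[(iii)] For every $N>N_0$ there is $K\in\mathbb R$ such that complete $GE(K,N)$ holds for every operator mean.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:classes}
By Lemma \ref{lem:classes} below, $(Q)$ holds at every temperature for:
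\begin{itemize}
\item all non-degenerate generators, that is, those with $d=n^2-1$;
\item jump operators which commute, or span a Lie algebra, or satisfy the canonical anticommutation relations;
\item jump operators which are multiples of the matrix units along the edges of a graph without isolated vertices.
\end{itemize}
\end{remark}

In particular, a positive curvature bound persists in finite dimension.

\begin{corollary}\label{co:improve}
If $(Q)$ holds and $GE(\kappa,\infty)$ holds for some mean, then there is a constant $C$ such that $GE(\kappa-C/N,N)$ holds for that mean and all $N\geq N_0+1$. The same is true for $(B)$ and $BE$, and for the complete conditions.
\end{corollary}

For the Fermi Ornstein-Uhlenbeck semigroup the constants are explicit. The dimension-free entropic curvature bound is due to Carlen and Maas \cite{CM17}.

\begin{theorem}\label{th:fermi}
Suppose that $V_jV_k^*+V_k^*V_j=\delta_{jk}1$ for all $j,k$, and let $N>N_0$. Then complete $BE(K,N)$, and complete $GE(K,N)$ for every mean, hold with
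\[K=2\min_j\cosh\frac{\omega_j}2-\frac4{N-N_0}\Big\|\sum_je^{\omega_j/2}\cosh^2\Big(\frac{\omega_j}2\Big)V_j^*V_j\Big\|.\]
\end{theorem}

Consequences of the kind derived in \cite{WZ23} now apply at finite temperature. We record the analogue of \eqref{eq:classical}. Let $D(\rho\|\sigma)=\tr\rho(\log\rho-\log\sigma)$, and let $I(\rho)=-\frac d{dt}\big|_{t=0}D(\rho_t\|\sigma)$ be the entropy production.

\begin{corollary}\label{co:LY}
Suppose that $(Q)$ holds and that $GE(\kappa,\infty)$ holds for the logarithmic mean with $\kappa>0$. For every $K\in(0,\kappa)$ there is $N<\infty$ such that, for all positive definite density matrices $\rho$ and all $t>0$,
\[I(\rho_t)\leq\frac{KN}{e^{2Kt}-1}\leq\frac N{2t}.\]
If the semigroup is ergodic, then also $D(\rho\|\sigma)\leq\frac N2\log\big(1+\frac{I(\rho)}{KN}\big)$.
\end{corollary}

Our last theorem shows that Mielke's lower bound has no quantum analogue.

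\begin{theorem}\label{th:fail}
Let $d\geq2$. Suppose that for some vector $\psi$ the $1+d+d^2$ vectors $\psi$, $V_j\psi$, $V_jV_k\psi$ are linearly independent. Then $GE(K,\infty)$ fails for the logarithmic mean and every $K\in\mathbb R$.
\end{theorem}

\begin{corollary}\label{co:examples}
The conclusion of Theorem \ref{th:fail} holds in each of the following cases.
\begin{enumerate}
\item[(a)] Almost every $d$-tuple of self-adjoint jump operators, if $d\geq2$ and $n\geq1+d+d^2$.
\item[(b)] The ergodic semigroup whose jump operators are the ladder operators $J_\pm$ of a spin $\ell\geq7$, with $\sigma$ proportional to $e^{-\omega J_z}$ for any $\omega\in\mathbb R$. Here $BE(K,\infty)$ also fails for every $K$.
\item[(c)] A semigroup on $M_8(\mathbb C)$ which satisfies complete $BE(K,N)$ for some finite $K$ and $N$.
\end{enumerate}
\end{corollary}

\begin{remark}
By (c), condition $(B)$ is strictly weaker than $(Q)$. For the logarithmic mean alone we have the sufficient condition $(Q)$ and the obstruction in Theorem \ref{th:fail}. We do not claim that $(Q)$ is necessary for that single mean.
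\end{remark}

Section 2 contains a Bochner formula, a trace inequality which produces the dimension term, and the algebra behind $(Q)$. In Section 3 we prove the positive results by interpolation along the semigroup, and then the negative results by testing on almost pure states.

\section{Preliminaries}
All identities and inequalities in this section remain valid, with the same constants, when each $V_j$ is replaced by $V_j\otimes1$.

We let $L$ act on $M^d$ componentwise. We identify $x\otimes y\in M\otimes M$ with the map $a\mapsto xay$. Put $C_j=[V_j,G]$. By the Leibniz rule,
\begin{equation}\label{eq:T}
\begin{split}
T_j:=\partial_jL-L\partial_j&=2\sum_kw_k\big([V_j,V_k^*]\otimes V_k+V_k^*\otimes[V_j,V_k]\big)\\
&\quad-C_j\otimes1-1\otimes C_j.
\end{split}
\end{equation}
Expanding \eqref{eq:L} gives $\frac12L(x^*x)-\re(x^*Lx)=\Gamma(x)$. Therefore
\begin{equation}\label{eq:bochner}
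\tfrac12L(\xi|\xi)-\re(\xi|L\xi)=H(\xi):=\sum_{j,k}w_jw_k|\partial_k\xi_j|^2.
\end{equation}
With $Ta=(T_ja)_j$, we obtain the Bochner formula
\begin{equation}\label{eq:gamma2}
\Gamma_2(a)=H(\partial a)-\re(\partial a|Ta).
\end{equation}

We define a divergence and an antilinear involution on $M^d$ by
\[\delta\xi=\sum_j\big(w_j^{-1}\xi_jV_j^*-w_jV_j^*\xi_j\big),\qquad(\mathcal J\xi)_j=-\xi_{j^*}^*.\]
Using $w_{j^*}=w_j^{-1}$, one checks that
\begin{equation}\label{eq:J}
\begin{gathered}
\delta\partial=L,\qquad\delta\mathcal J\xi=(\delta\xi)^*,\qquad\mathcal JL=L\mathcal J,\\
\tr\rho(\xi|\xi)=\la\xi,\mathbf R_\rho\xi\ra,\qquad\tr\rho(\mathcal J\xi|\mathcal J\xi)=\la\xi,\mathbf L_\rho\xi\ra.
\end{gathered}
\end{equation}
We shall also use the Cauchy-Schwarz inequality
\begin{equation}\label{eq:CS}
\Big|\sum_ix_iy_i\Big|^2\leq\Big\|\sum_ix_ix_i^*\Big\|\sum_i|y_i|^2.
\end{equation}

Without tracial symmetry, the divergence is a trace of derivatives only up to a term of order zero. The next lemma absorbs this term into the curvature.

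\begin{lemma}\label{lem:trace}
Let $N>N_0$ and $C>0$. There is $K\in\mathbb R$ such that, whenever $\xi,\theta\in M^d$ satisfy $(\theta|\theta)\leq C\big((\xi|\xi)+H(\xi)\big)$,
\[H(\xi)-\re(\xi|\theta)\geq K(\xi|\xi)+\frac1N|\delta\xi|^2.\]
\end{lemma}
\begin{proof}
Since $\xi_jV_j^*=V_j^*\xi_j-\partial_{j^*}\xi_j$, we have $\delta\xi=x+y$ with
\[x=-\sum_jw_j^{-1}\partial_{j^*}\xi_j,\qquad y=\sum_j(w_j^{-1}-w_j)V_j^*\xi_j.\]
By \eqref{eq:CS} and $w_jw_{j^*}=1$,
\[|x|^2\leq N_0H(\xi),\qquad|y|^2\leq b(\xi|\xi),\qquad b=\Big\|\sum_j(w_j^{-1}-w_j)^2w_j^{-1}V_j^*V_j\Big\|.\]
For $0<N_1<N$, convexity of $|\cdot|^2$ gives
\begin{equation}\label{eq:split}
\frac{|x+y|^2}N\leq\frac{|x|^2}{N_1}+\frac{|y|^2}{N-N_1}.
\end{equation}
Choose $N_1\in(N_0,N)$ and put $\varepsilon=1-N_0/N_1$. Then
\[\frac1N|\delta\xi|^2\leq(1-\varepsilon)H(\xi)+\frac b{N-N_1}(\xi|\xi).\]
Moreover,
\[\re(\xi|\theta)\leq\frac\varepsilon C(\theta|\theta)+\frac C{4\varepsilon}(\xi|\xi)\leq\varepsilon H(\xi)+\Big(\varepsilon+\frac C{4\varepsilon}\Big)(\xi|\xi).\]
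Adding the two inequalities proves the lemma.
\end{proof}

We now express $(Q)$ in terms of the commutators $T_j$. Let
\[\mathcal S=\spn\{xV_k\otimes y-x\otimes V_ky:\ x,y\in W,\ 1\leq k\leq d\}.\]
This is the span of the maps $a\mapsto x(\partial_ka)y$ with $x,y\in W$.

\begin{lemma}\label{lem:Q}
Condition $(Q)$ holds if and only if $T_j\in\mathcal S$ for every $j$.
\end{lemma}
\begin{proof}
Let $\mathcal T=W_2\otimes W+W\otimes W_2$. Define $\pi:\mathcal T\to F_3/\mathcal I$ by
\[\pi\big(p(V)\otimes q(V)\big)=pq,\qquad(p,q)\in(F_2\times F_1)\cup(F_1\times F_2).\]
This is well defined on each summand, because $W\cong F_1$ and $W_2\cong F_2/R$. The two definitions agree on the intersection of the summands, which is $W\otimes W$. Clearly $\pi(\mathcal S)=0$.

In the other direction, define $\Theta:F_3\to\mathcal T/\mathcal S$ on words by
\[\Theta(xyz)=x(V)y(V)\otimes z(V),\qquad x,y,z\in\{1,X_1,\dots,X_d\}.\]
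Modulo $\mathcal S$, the middle factor can be moved across the tensor sign. Hence the value does not depend on where the factors $1$ are placed, and $\Theta(pq)=p(V)\otimes q(V)$ for both kinds of pairs $(p,q)$. It follows that $\Theta(\mathcal I)=0$ and that $\Theta\circ\pi$ is the quotient map. Thus $\ker\pi=\mathcal S$.

Either condition in the statement implies $C_j\in W_2$. For $(Q)$ this follows by evaluating at $V$. For the other condition, note that $\mathcal S$ and all terms of \eqref{eq:T} except $1\otimes C_j$ lie in $M\otimes W_2$. So we may assume that $C_j=q_j(V)$ with $q_j\in F_2$, which determines $q_j$ modulo $R$. Then $T_j\in\mathcal T$ and
\[\pi(T_j)=2\big([X_j,g]-q_j\big).\]
This vanishes in $F_3/\mathcal I$ exactly when $[X_j,g]\in F_2+\mathcal I$.
\end{proof}

\begin{lemma}\label{lem:classes}
Condition $(Q)$ holds in each of the following cases.
\begin{enumerate}
\item[(a)] There are scalars $\theta_{jk}$ with $\theta_{jk}\theta_{jk^*}=1$ and $V_jV_k-\theta_{jk}V_kV_j\in W$ for all $j,k$.
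\item[(b)] The jump operators are non-zero multiples of the matrix units $e_{xy}$, where $(x,y)$ runs over the oriented edges of a simple graph on $\{1,\dots,n\}$ without isolated vertices.
\end{enumerate}
\end{lemma}
\begin{proof}
In case (a), modulo $F_2+\mathcal I$ we have
\[X_jX_{k^*}X_k\equiv\theta_{jk^*}X_{k^*}X_jX_k\equiv X_{k^*}X_kX_j.\]

In case (b), rescale the variables so that $X_{xy}$ has the value $e_{xy}$. For each vertex $z$ choose a neighbour $z'$, and put $p_z=X_{zz'}X_{z'z}$. Modulo $R$ we have $\sum_zp_z\equiv1$ and $g\equiv\sum_z\gamma_zp_z$ for some scalars $\gamma_z$. If $z\neq y$, then $X_{xy}X_{zz'}\in R$, so $X_{xy}p_z\in\mathcal I$. Hence $X_{xy}p_y\equiv X_{xy}$ and $X_{xy}g\equiv\gamma_yX_{xy}$ modulo $\mathcal I$. In the same way, $gX_{xy}\equiv\gamma_xX_{xy}$.
\end{proof}

Finally we recall the infinitesimal form of the gradient estimate. Put
\[\mathcal H_\rho(a)=\frac12\la\partial a,\dot\Lambda_\rho\partial a\ra-\re\la\partial a,\Lambda_\rho\partial La\ra,\qquad\dot\Lambda_\rho=\frac d{dt}\Big|_{t=0}\Lambda_{\rho_t}.\]

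\begin{lemma}\label{lem:inf}
$GE(K,N)$ holds if and only if, for all $a$ and all positive definite density matrices $\rho$,
\[\mathcal H_\rho(a)\geq K\|\partial a\|_\rho^2+\frac1N|\tr(\rho La)|^2.\]
\end{lemma}
\begin{proof}
Differentiating $GE(K,N)$ at $t=0$ gives the inequality. Conversely, $\rho_s$ is positive definite, since $\rho$ dominates a multiple of the invariant state $\sigma$. The function $s\mapsto e^{-2Ks}\|\partial P_{t-s}a\|_{\rho_s}^2$ has derivative at least $\frac2Ne^{-2Ks}|\tr(\rho LP_ta)|^2$. Now integrate over $[0,t]$.
\end{proof}

\section{Curvature-dimension inequalities}
The idea of lifting the semigroup to $M^d$ and applying the transformer inequality comes from \cite{CM17,WZ21,MWZ24}. To include the dimension we use the interpolation of Bakry and Ledoux \cite{BL06}. The point is that it leaves the same remainder for $\mathbf L_\rho$ and for $\mathbf R_\rho$, so that the remainder passes through every mean.

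\begin{proposition}\label{pro:lift}
Let $A$ be a linear map on $M^d$ with $A\partial=\partial L$. Suppose that
\begin{equation}\label{eq:lift}
\tfrac12L(\xi|\xi)-\re(\xi|A\xi)\geq K(\xi|\xi)+\frac1N|\delta\xi|^2\qquad\text{for all }\xi\in M^d,
\end{equation}
and that the same holds with $\mathcal JA\mathcal J$ in place of $A$. Then $BE(K,N)$ holds, and $GE(K,N)$ holds for every operator mean.
\end{proposition}
\begin{proof}
Taking $\xi=\partial a$ gives $BE(K,N)$. Let $S_t=e^{tA}$ and
\[\Phi(s)=e^{-2Ks}\tr\big(\rho P_s(S_{t-s}\xi|S_{t-s}\xi)\big),\qquad0\leq s\leq t.\]
By \eqref{eq:lift} and the Cauchy-Schwarz inequality for the state $\rho_s$,
\[\Phi'(s)\geq\frac2Ne^{-2Ks}|\tr(\rho_s\delta S_{t-s}\xi)|^2.\]
Define a positive operator $Z$ on $M^d$ by
\[\la\xi,Z\xi\ra=\frac2N\int_0^te^{-2Ks}|\tr(\rho_s\delta S_{t-s}\xi)|^2ds.\]
Integrating the bound on $\Phi'$ and using \eqref{eq:J}, we get
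\[e^{-2Kt}\mathbf R_{\rho_t}\geq S_t^*\mathbf R_\rho S_t+Z.\]
Now repeat the argument with $\mathcal JA\mathcal J$ and $\mathcal J\xi$. This replaces $S_{t-s}\xi$ by $\mathcal JS_{t-s}\xi$. By \eqref{eq:J}, the trace in the definition of $Z$ is replaced by its complex conjugate. Hence
\[e^{-2Kt}\mathbf L_{\rho_t}\geq S_t^*\mathbf L_\rho S_t+Z.\]
The properties of an operator mean now give
\[e^{-2Kt}\Lambda_{\rho_t}\geq\Lambda(S_t^*\mathbf L_\rho S_t,S_t^*\mathbf R_\rho S_t)+\Lambda(Z,Z)\geq S_t^*\Lambda_\rho S_t+Z.\]
For $\xi=\partial a$ we have $S_t\xi=\partial P_ta$ and $\tr(\rho_s\delta S_{t-s}\xi)=\tr(\rho LP_ta)$. So the last inequality, evaluated at $\partial a$, is $GE(K,N)$.
\end{proof}

For the negative results, fix a unit vector $\psi$. Let $\Pi_0$, $\Pi_1$, $\Pi_2$ be the projections onto $\mathbb C\psi$, $W\psi\ominus\mathbb C\psi$ and $(W\psi)^\perp$. We first show that a gradient can be prescribed at $\psi$.

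\begin{lemma}\label{lem:a0}
Suppose that $\psi,V_1\psi,\dots,V_d\psi$ are linearly independent, and let $z\in\mathbb C^d$. There is $a_0\in M$ with $\la\psi,(\partial_ka_0)\psi\ra=z_k$ for all $k$. If all the vectors $\psi,V_j\psi,V_jV_k\psi$ are linearly independent, we can also arrange that
\begin{equation}\label{eq:off}
\Pi_0(\partial_ka_0)\Pi_1=\Pi_1(\partial_ka_0)\Pi_0=0\qquad\text{for all }k.
\end{equation}
\end{lemma}
\begin{proof}
Let $U_k=V_k-\la\psi,V_k\psi\ra1$. Then $\partial_k=[U_k,\cdot\,]$ and $U_k^*=U_{k^*}$, and the vectors $U_k\psi$ form a basis of the range of $\Pi_1$. For $a_0=|\chi\ra\la\psi|$ we have
\[\la\psi,x(\partial_ka_0)y\psi\ra=\la\psi,xU_k\chi\ra\la\psi,y\psi\ra-\la\psi,x\chi\ra\la\psi,U_ky\psi\ra.\]
Choose $\chi$ with $\la\psi,\chi\ra=0$ and $\la\psi,U_k\chi\ra=z_k$, and take $x=y=1$. Under the stronger hypothesis we can also require $\la\psi,U_jU_k\chi\ra=0$ for all $j,k$. The expression then vanishes for $(x,y)=(U_j,1)$ and $(1,U_j)$, which is \eqref{eq:off}.
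\end{proof}

\begin{proposition}\label{pro:limit}
Let $\Lambda$ be the harmonic or the logarithmic mean. Suppose that $a\in M$ satisfies
\begin{equation}\label{eq:flat}
\la\psi,x(\partial_ka)y\psi\ra=0\qquad\text{for all }x,y\in W\text{ and all }k,
\end{equation}
and that the numbers $z_j=\la\psi,(T_ja)\psi\ra$ are not all zero. Suppose that $a_0\in M$ satisfies $\la\psi,(\partial_ja_0)\psi\ra=z_j$ for all $j$, and in the logarithmic case also \eqref{eq:off}. Then $GE(K,\infty)$ fails for every $K$.
\end{proposition}
\begin{proof}
For $N=\infty$ the inequality in Lemma \ref{lem:inf} is homogeneous in $\rho$, so we need not normalize $\rho$. We take
\[\rho=\sum_{p=0}^2\lambda_p\Pi_p,\qquad(\lambda_0,\lambda_1,\lambda_2)=(1,\alpha,\beta),\qquad\beta=\frac\alpha{\log(1/\alpha)},\]
and let $\alpha\to0$. Fix $s\in\mathbb R$, and put $\zeta=\partial a$ and $\xi=\partial(a_0+sa)$. By \eqref{eq:flat}, the blocks $\Pi_p\xi_j\Pi_q$ with $p,q\leq1$ do not depend on $s$.

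Let $f_j(u,v)=\Lambda(w_j^{-1}u,w_jv)$ and $m_j=f_j(1,1)>0$. Both means tend to zero when one argument does and the other stays bounded. Hence
\begin{equation}\label{eq:lim1}
\begin{gathered}
\|\xi\|_\rho^2\to\sum_jm_j|z_j|^2,\\
\la\xi,\Lambda_\rho\partial L(a_0+sa)\ra\to\sum_jm_j\bar z_j\la\psi,\partial_jL(a_0+sa)\psi\ra.
\end{gathered}
\end{equation}

It remains to study $\la\xi,\dot\Lambda_\rho\xi\ra$. We have
\[\eta:=L^\dagger\rho=2\sum_kw_kV_k\Pi_0V_k^*-G\Pi_0-\Pi_0G+O(\alpha).\]
So the blocks $\eta_{pq}=\Pi_p\eta\Pi_q$ are bounded, and
\[\eta_{12},\ \eta_{21},\ \eta_{22}=O(\alpha),\qquad\eta_{02}=-\Pi_0G\Pi_2+O(\alpha).\]
The Daleckii-Krein formula for the derivative of a matrix function gives
\begin{equation}\label{eq:DK}
\la\xi,\dot\Lambda_\rho\xi\ra=\sum_{j,p,q,r}d_j(p,q;r)\tr(\xi_j^*\eta_{pq}\xi_j\Pi_r)+\sum_{j,p,q,r}d_{j^*}(p,q;r)\tr(\xi_j^*\Pi_r\xi_j\eta_{pq}).
\end{equation}
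Here $d_j(p,q;r)$ is the divided difference of $f_j(\cdot,\lambda_r)$ at $\lambda_p,\lambda_q$, read as a derivative if $p=q$. We have used $f_j(v,u)=f_{j^*}(u,v)$.

We examine the first sum. Since $f_j(\cdot,v)$ is positive, increasing and concave, we have $0\leq d_j(p,q;r)\leq f_j(u,\lambda_r)/u$ with $u=\min(\lambda_p,\lambda_q)$. The following terms tend to zero.
\begin{enumerate}
\item $r\geq1$, and $p=0$ or $q=0$. The coefficient is at most $f_j(1,\alpha)/(1-\alpha)$.
\item $r\geq1$, $p,q\geq1$ and $(p,q)\neq(1,1)$. The coefficient is at most $f_j(\alpha,\alpha)/\beta=m_j\log(1/\alpha)$, while $\eta_{pq}=O(\alpha)$.
\item $(p,q;r)=(1,1;2)$. The coefficient is at most $f_j(1,\beta/\alpha)$.
\item $r=0$, $p,q\geq1$ and $(p,q)\neq(1,1)$. Again $\eta_{pq}=O(\alpha)$. For the harmonic mean all coefficients are bounded. For the logarithmic mean, the terms with $p=1$ or $q=1$ vanish by \eqref{eq:off}, and
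\[\alpha\,d_j(2,2;0)=O\Big(\frac\alpha{\beta\log^2(1/\beta)}\Big)=O\Big(\frac1{\log(1/\alpha)}\Big).\]
\end{enumerate}

Next consider the term $(1,1;1)$ and the terms with $r=0$ and $p,q\leq1$. They do not depend on $s$, and they are bounded. Indeed, the only unbounded coefficient among them is $d_j(1,1;0)$ in the logarithmic case, and that term vanishes by \eqref{eq:off}.

There remain the terms $(0,2;0)$ and $(2,0;0)$, whose coefficients tend to $m_j$. Since $\Pi_2\zeta_j\psi=\zeta_j\psi$, their sum is a bounded quantity independent of $s$, plus
\[-2s\,m_j\re\big(\bar z_j\la\psi,G\zeta_j\psi\ra\big)+o(1).\]
The second sum in \eqref{eq:DK} is treated identically, and gives $\zeta_jG$ in place of $G\zeta_j$. By \eqref{eq:L} and \eqref{eq:flat},
\[-\la\psi,(G\zeta_j+\zeta_jG)\psi\ra=\la\psi,(L\partial_ja)\psi\ra.\]
Combining this with \eqref{eq:lim1}, we find that $\mathcal H_\rho(a_0)$ stays bounded and that
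\[\mathcal H_\rho(a_0+sa)-\mathcal H_\rho(a_0)\to-s\re\sum_jm_j\bar z_j\la\psi,(T_ja)\psi\ra=-s\sum_jm_j|z_j|^2.\]
The limit of $\|\xi\|_\rho^2$ does not depend on $s$. Given $K$, take $s$ large and then $\alpha$ small. This violates the inequality in Lemma \ref{lem:inf}.
\end{proof}

In the next two proofs, $\Omega=n^{-1/2}\sum_ie_i\otimes e_i\in\mathbb C^n\otimes\mathbb C^n$, and we write $x$ for $x\otimes1$ when it acts on this space. The map $x\mapsto x\Omega$ is a bijection from $M$ onto $\mathbb C^n\otimes\mathbb C^n$.

\begin{proof}[Proof of Theorem \ref{th:BE}]
Assume $(B)$. By \eqref{eq:T}, we can write $T_ja=\sum_ix_iay_i$ with $y_i\in W_2$. Since $T_j1=0$, this equals $-\sum_ix_i[y_i,a]$. Moreover,
\[[V_kV_l,a]=V_k\partial_la+V_l\partial_ka-\partial_l\partial_ka.\]
So $T_ja$ is a sum of the matrices $\partial_ka$ and $\partial_l\partial_ka$, multiplied on the left by fixed matrices. By \eqref{eq:CS},
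\[(Ta|Ta)\leq C\big(\Gamma(a)+H(\partial a)\big),\]
with the same $C$ in every amplification. Now \eqref{eq:gamma2} and Lemma \ref{lem:trace} give (iii). Clearly (iii) implies (ii).

For the remaining implication we prove the following statement.
\begin{quote}
$(*)$ If $\psi,V_1\psi,\dots,V_d\psi$ are linearly independent and $C_j\psi\notin W_2\psi$ for some $j$, then $BE(K,\infty)$ fails for every $K$.
\end{quote}
We may assume $\|\psi\|=1$. Choose $\chi\perp W_2\psi$ such that the numbers $z_j=-\la\chi,C_j\psi\ra$ are not all zero, and let $a=|\psi\ra\la\chi|$. Then $a$ annihilates $W_2\psi$, so
\[(\partial_ka)\psi=(\partial_l\partial_ka)\psi=0,\qquad(T_ja)\psi=z_j\psi.\]
Take $a_0$ from Lemma \ref{lem:a0}. The number $\la\psi,\Gamma(a_0+sa)\psi\ra$ does not depend on $s$, whereas \eqref{eq:gamma2} gives
\[\la\psi,\Gamma_2(a_0+sa)\psi\ra=\la\psi,\Gamma_2(a_0)\psi\ra-s\sum_jw_j|z_j|^2.\]
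Letting $s\to\infty$ proves $(*)$. If $(B)$ fails, then $(*)$ applies to $P_t\otimes\mathrm{id}_{M_n}$ with $\psi=\Omega$, so (ii) fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:GE}]
Assume $(Q)$. By Lemma \ref{lem:Q}, we have $T_j=\sum_kE_{jk}\partial_k$ with $E_{jk}\in W\otimes W$. Let $E=(E_{jk})$ act on $M^d$, and put $A=L+E$. Then $A\partial=\partial L$.

For $y\in W$ we have $x\xi_ky=xy\xi_k-x[y,\xi_k]$, and $[y,\xi_k]$ is a linear combination of the $\partial_l\xi_k$. So \eqref{eq:CS} gives
\[(E\xi|E\xi)\leq C\big((\xi|\xi)+H(\xi)\big).\]
Since $W^*=W$, the entries of $\mathcal JE\mathcal J$ also lie in $W\otimes W$. Hence $\mathcal JE\mathcal J$ satisfies the same bound after increasing $C$. By \eqref{eq:bochner} and Lemma \ref{lem:trace}, both $A$ and $\mathcal JA\mathcal J$ satisfy \eqref{eq:lift}, with the same $K$ in every amplification. Proposition \ref{pro:lift} gives (iii), which implies (ii).

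Suppose now that $(Q)$ fails. By Lemma \ref{lem:Q}, there is a linear functional $\varphi$ on $M\otimes M$ which vanishes on $\mathcal S$ but not on every $T_j$. The form $(x\Omega,y\Omega)\mapsto\varphi(x^*\otimes y)$ is sesquilinear. So there is an operator $a$ on $\mathbb C^n\otimes\mathbb C^n$ with
\[\la\Omega,xay\Omega\ra=\varphi(x\otimes y),\qquad x,y\in M.\]
It satisfies \eqref{eq:flat} with $\psi=\Omega$, and $z_j=\varphi(T_j)$. Lemma \ref{lem:a0} and Proposition \ref{pro:limit}, applied to $P_t\otimes\mathrm{id}_{M_n}$, show that (ii) fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:fermi}]
Write $\{x,y\}=xy+yx$. As in \cite{CM17}, we use a lift twisted by a sign:
\[\widetilde Lx=-2\sum_kw_kV_k^*xV_k-Gx-xG,\qquad(A\xi)_j=\widetilde L\xi_j-(w_j+w_j^{-1})\xi_j.\]
Then $\mathcal JA\mathcal J=A$. The anticommutation relations give $C_j=(w_j-w_j^{-1})V_j$ and
\[(\partial_jL-\widetilde L\partial_j)a=2w_jaV_j-2w_j^{-1}V_ja-\{C_j,a\}=-(w_j+w_j^{-1})\partial_ja.\]
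Thus $A\partial=\partial L$. Expanding as in \eqref{eq:bochner}, we get
\[\tfrac12L(\xi|\xi)-\re(\xi|A\xi)\geq\widetilde H(\xi)+\min_j(w_j+w_j^{-1})\,(\xi|\xi),\]
where $\widetilde H(\xi)=\sum_{j,k}w_jw_k|\{V_k,\xi_j\}|^2$. Finally, $\delta\xi=x+y$ with
\[x=\sum_jw_j^{-1}\{V_{j^*},\xi_j\},\qquad y=-\sum_j(w_j+w_j^{-1})V_j^*\xi_j.\]
By \eqref{eq:CS},
\[|x|^2\leq N_0\widetilde H(\xi),\qquad|y|^2\leq\Big\|\sum_j(w_j+w_j^{-1})^2w_j^{-1}V_j^*V_j\Big\|(\xi|\xi).\]
Now \eqref{eq:split} with $N_1=N_0$ gives \eqref{eq:lift} with the stated $K$, in every amplification. Proposition \ref{pro:lift} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:fail}]
We may assume $\|\psi\|=1$. For $k\neq j$, the word $X_jX_{k^*}X_k$ occurs in $X_jg$ but not in $gX_j$. So $[X_j,g]$ is a non-zero homogeneous polynomial of degree three. Choose a linear functional $\varphi$ on $F_4$ which vanishes on all words of length other than three, and has $\varphi([X_1,g])\neq0$.

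As $y$ runs over the words of length at most two, the vectors $y(V)\psi$ form a basis of $W_2\psi$, and so do the vectors $y(V)^*\psi$. Hence there is an operator $a$ on $W_2\psi$ such that
\[\la\psi,x(V)\,a\,y(V)\psi\ra=\varphi(xy),\qquad x,y\in F_2.\]
Extend it by zero on the orthogonal complement. For $x,y\in F_1$, the two terms of $\la\psi,x(V)[V_k,a]y(V)\psi\ra$ cancel, so \eqref{eq:flat} holds. Since $\varphi$ vanishes on $F_2$, we have $a\psi=a^*\psi=0$. By \eqref{eq:T},
\[z_j=\la\psi,(T_ja)\psi\ra=2\varphi([X_j,g]),\]
and $z_1\neq0$. Lemma \ref{lem:a0} provides $a_0$ satisfying \eqref{eq:off}, and Proposition \ref{pro:limit} applies.
\end{proof}

We conclude with the applications.

\begin{proof}[Proof of Corollary \ref{co:improve}]
Let $N_1=N_0+1$. By Theorem \ref{th:GE}, complete $GE(K_1,N_1)$ holds for some $K_1$. Write this condition and $GE(\kappa,\infty)$ in the form of Lemma \ref{lem:inf}, and average them with weights $N_1/N$ and $1-N_1/N$. This gives the claim with $C=(\kappa-K_1)N_1$. For $BE$, use Theorem \ref{th:BE} and average the defining inequalities.
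\end{proof}

\begin{proof}[Proof of Corollary \ref{co:LY}]
By Corollary \ref{co:improve}, $GE(K,N)$ holds for some finite $N$. Let $h_t=\log\rho_t-\log\sigma$ and $I_t=I(\rho_t)$. Since $[V_j,\log\sigma]=\omega_jV_j$, we have
\[\partial_jh_t=V_j\log(w_j\rho_t)-\log(w_j^{-1}\rho_t)V_j.\]
This gives the chain rule of \cite{CM17}, namely $(\Lambda_{\rho_t}\partial h_t)_j=w_jV_j\rho_t-w_j^{-1}\rho_tV_j$. Hence
\[\la\partial h_t,\Lambda_{\rho_t}\partial a\ra=-\tr(\rho_tLa)\qquad\text{for all }a\in M.\]
In particular,
\[I_t=\|\partial h_t\|_{\rho_t}^2=-\tr(\rho LP_th_t)=\la\partial h_0,\Lambda_\rho\partial P_th_t\ra.\]
The Cauchy-Schwarz inequality and $GE(K,N)$ give $I_t^2\leq I_0(e^{-2Kt}I_t-c_tI_t^2)$. Therefore
\[I_t\leq\frac{e^{-2Kt}I_0}{1+c_tI_0}=\frac N2\,\frac d{dt}\log(1+c_tI_0).\]
The middle expression is at most $e^{-2Kt}/c_t=KN/(e^{2Kt}-1)$. In the ergodic case $\rho_t\to\sigma$, and integration over $(0,\infty)$ gives the bound on the relative entropy.
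\end{proof}

\begin{proof}[Proof of Corollary \ref{co:examples}]
(a) Fix a unit vector $\psi$. The Gram determinant of the vectors in Theorem \ref{th:fail} is a real polynomial on the space of self-adjoint $d$-tuples, so it suffices to find one tuple where it is non-zero. Choose orthonormal vectors $\psi,e_j,e_{jk}$. Put $l_j=|e_j\ra\la\psi|+\sum_k|e_{jk}\ra\la e_k|$ and $V_j=l_j+l_j^*$. Then $V_j\psi=e_j$ and $V_jV_k\psi=e_{jk}+\delta_{jk}\psi$.

(b) The semigroup is ergodic because the spin representation is irreducible. Let $|m\ra$ be the eigenvectors of $J_z$. Put $\psi=|m-5\ra+|m\ra+|m+5\ra$, where $m=0$ if $\ell$ is an integer and $m=\frac12$ otherwise. Consider the nine operators
\[1,\quad J_z,\quad J_z^2,\quad J_\pm,\quad J_\pm J_z,\quad J_\pm^2.\]
They shift the eigenvalue of $J_z$ by at most two, so the images of the three summands of $\psi$ have disjoint supports. A polynomial of degree at most two is determined by three values. Hence these operators send $\psi$ to linearly independent vectors.

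Since $J_\pm J_\mp=\ell(\ell+1)-J_z^2\pm J_z$, the seven words of length at most two in $J_\pm$ span the same space as the seven listed operators other than $J_\pm J_z$. So Theorem \ref{th:fail} applies. Moreover, $G$ is a polynomial of degree exactly two in $J_z$, and $[J_+,J_z^2]=-J_+(2J_z+1)$. Thus $[J_+,G]\psi\notin W_2\psi$, and statement $(*)$ applies.

(c) Choose six points $(s_i,t_i)\in\mathbb R^2$ which do not lie on a conic. Let
\[V_1=\operatorname{diag}(s_i)\oplus\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad V_2=\operatorname{diag}(t_i)\oplus\begin{pmatrix}1&0\\0&-1\end{pmatrix}.\]
Then $G=V_1^2+V_2^2$ commutes with $V_1$ and $V_2$, so $(B)$ holds and Theorem \ref{th:BE} applies. Let $\psi=(1,\dots,1)\oplus(1,0)$, and suppose that $p\in F_2$ satisfies $p(V)\psi=0$. The first six coordinates show that $p$ is a multiple of $[X_1,X_2]$. The last two then show that $p=0$. So Theorem \ref{th:fail} applies as well.
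\end{proof}

\end{document}
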